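\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\pt}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Diff}{Diff}
\def\ke{K\"ahler-Einstein }
\def\wp{Weil-Petersson }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{Maintheorem*}{Main Theorem}

\begin{document}

\title[Strict positivity of $K_{\cX/S}$]{Strict positivity of relative canonical bundles for families of stable varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
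\maketitle

\begin{abstract}
The \ke metrics on the fibers of a family of stable varieties induce a singular hermitian metric on the relative canonical bundle. For effectively parameterized families we show that its curvature is strictly positive at all log terminal points of a normal fiber, including the singular ones. Neither condition on the singularities can be omitted.

The proof uses a weak form of Schumacher's elliptic equation and a maximum principle on the regular locus of a fiber. Without any condition on the fibers, we show that the \wp form dominates a K\"ahler form. It is therefore a K\"ahler current on the whole moduli space of stable varieties.
\end{abstract}

\tableofcontents

\section{Introduction}

A \emph{stable variety} is a connected projective variety with semi-log canonical singularities and ample canonical class. Stable varieties compactify the moduli spaces of canonically polarized manifolds \cite{k2}, and each of them carries a unique \ke metric \cite{bg}. In a family $f:\cX\to S$ the \ke volume forms of the fibers define a singular hermitian metric on $\cK_{\cX/S}$, whose curvature we call $\omega_\cX$. For smooth fibers, Schumacher \cite{s1} proved that $\omega_\cX$ is a K\"ahler form wherever the family is effectively parameterized. We study what happens when the fibers are singular.

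A \emph{stable family} will be a flat projective morphism onto a reduced complex space, with stable fibers of dimension $n$ and $\mathbb Q$-Cartier relative canonical sheaf, which is locally on the base induced from an algebraic family with the same properties. All holomorphic families of canonically polarized manifolds over reduced spaces are of this kind. The family is \emph{effectively parameterized} at $s_0$ if the Kodaira-Spencer map $T_{s_0}S\to\operatorname{Ext}^1(\Omega^1_X,\cO_X)$ of $X=\cX_{s_0}$ is injective. Inequalities between currents are understood on the normalization. We abbreviate ``log terminal'' by klt.

\begin{Maintheorem*}
Let $f:\cX\to S$ be a stable family.
\begin{itemize}
\item[(i)] The curvature $\omega_\cX$ is a closed positive current.
\item[(ii)] Suppose that $X=\cX_{s_0}$ is normal and that $f$ is effectively parameterized at $s_0$. Then every klt point of $X$ has a neighborhood in $\cX$ on which $\omega_\cX$ dominates a K\"ahler form.
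\end{itemize}
In particular, if $X$ in {\rm(ii)} is klt, then $\omega_\cX$ is a K\"ahler current near the entire fiber. Statement {\rm(ii)} becomes false if either ``normal'' or ``klt'' is omitted.
\end{Maintheorem*}

The family may smooth the singularities of $X$, deform them, or keep them. For smooth $X$ we recover Schumacher's theorem.

Semi-positivity has been studied extensively. For smooth fibers it was also found by Tsuji \cite{t1}, who considers pairs in \cite{t2}. P\u aun \cite{p} and Guenancia \cite{gu} treated twisted and conic metrics, and Cao, Guenancia and P\u aun \cite{cgp} treated fibers of general type. Recently Li, P\u aun, Wang and Zhou \cite{lpwz} proved it for big adjoint classes in smooth K\"ahler families. Part (i) overlaps with these results. We need it for all stable families, and give a short proof by the Schwarz lemma.

The new point is strictness. The known results, including the quantitative one in \cite{s2}, come from an elliptic equation on the fibers. As explained in \cite{lpwz}, a degenerate fiber metric is an obstacle to differentiating in the base direction, and hence to deriving this equation. We show that semi-positivity itself supplies enough regularity, so that the equation holds on the regular locus of almost every fiber. When $S$ is a point and $X$ is klt, (ii) says that a singular \ke metric is a K\"ahler current. This is a theorem of Chen, Chiu, Hallgren, Sz\'ekelyhidi, T\^o and Tong \cite{cc}, following Guedj, Guenancia and Zeriahi \cite{ggz}. To our knowledge, strict positivity transverse to singular fibers has not been available.

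After integration over the fibers, the conditions on the singularities disappear.

\begin{theorem}\label{th:wp}
Let $f:\cX\to S$ be any stable family which is effectively parameterized at $s_0$. Then near $s_0$ the \wp form
$$
\omega^{WP}=\int_{\cX/S}\omega_\cX^{n+1}
$$
dominates a K\"ahler form. Hence it is a K\"ahler current, in the orbifold sense, on the moduli space of stable varieties.
\end{theorem}

The fiber integral is taken over the smooth locus of $f$, where the potentials are continuous. Song, Sturm and Wang \cite{ssw1,ssw2} proved that the \wp form of the moduli space of canonically polarized manifolds extends to the compactification as a semi-positive current with continuous potentials. Theorem~\ref{th:wp} makes this current strictly positive along the whole boundary, and it also covers the components which contain no smooth variety.

We also obtain the strict version of the theorem of \cite{cgp}.

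\medskip
{\bf Application.} {\it For a fiber space of projective manifolds whose general fiber is of general type, the relative \ke current is strictly positive on a dense Zariski open set if and only if the variation is maximal.}
\medskip

Several techniques are borrowed. The uniform estimates are modeled on those of Song \cite{so} and of Di Nezza, Guedj and Guenancia \cite{dgg}. Auxiliary Monge-Amp\`ere equations serve as barriers as in Guo, Phong and Tong \cite{gpt}, and our cut-off argument is related to that of \cite{cc}. The gradient bound for sections is a singular version of one used by Donaldson and Sun \cite{ds}. Horizontal lifts go back to Siu \cite{siu}, and the differentiation of sections along them is taken from Berndtsson \cite{b}. We do not treat families of pairs, and we leave open whether ``normal'' can be weakened to ``irreducible'' in (ii).

\section{K\"ahler-Einstein metrics on log canonical pairs}\label{se:ke}

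We write $dd^c=\sqrt{-1}\pt\db$ and $u_+=\max(u,0)$, and $\omega^k$ denotes the $k$-th exterior power divided by $k!$. Given a K\"ahler form $\omega$, we set $\Delta=\tr_\omega dd^c$. Integrals with no measure indicated refer to its volume form.

Let $(Y,D)$ be a projective log canonical pair of dimension $n$, with $D$ reduced and $K_Y+D$ ample. We allow $Y$ to be disconnected. The main example is the normalization of a stable variety together with the conductor. Let $M=Y_{\rm reg}\setminus D$, and let $T$ be the union of the singular loci of $Y$ and $D$. It has codimension at least two.

A weight $\Phi$ on $K_Y+D$ defines a volume form $e^\Phi$ on $M$. For large and divisible $m$, let $\tau_l$ be sections of $L=m(K_Y+D)$ which embed $Y$, and put
$$
\Phi_0=\tfrac1m\log\sum|\tau_l|^2,\qquad \omega_0=dd^c\Phi_0 .
$$
For a closed algebraic subset $N$, choose sections $\sigma_i$ generating $\cI_N\otimes L$, scaled so that
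$$
\psi_N:=\tfrac1m\log\sum|\sigma_i|^2-\Phi_0\le0 .
$$
We enlarge $m$ whenever convenient, and write $\psi=\psi_{Y\setminus M}$. Call a plurisubharmonic (psh) weight \emph{tame} if
$$
\Phi_0+\ep\psi-C_\ep\le\Phi\le\Phi_0+C\qquad\text{for all }\ep>0 .
$$
For tame $\Phi$ and any smooth closed $(1,1)$-form $\beta$ on a resolution of $Y$,
\begin{equation}\label{eq:mass}
\int_M(dd^c\Phi)^n=\int\omega_0^n,\qquad
\int_M\beta\wedge(dd^c\Phi)^{n-1}=\int\beta\wedge\omega_0^{n-1}.
\end{equation}
Indeed, the total mass of a non-pluripolar product does not increase when the weights become more singular \cite[Theorem 1.16]{begz}. Compare $\Phi$ with $\Phi_0$ and with $\Phi_0+\ep\psi$, let $\ep\to0$, and write $\beta$ as a difference of K\"ahler forms.

\begin{proposition}\label{pr:ke}
The \ke metric of $(Y,D)$ is $\omega=dd^c\Phi$ for a tame weight $\Phi$, which is smooth on $M$ and satisfies $\omega^n=e^\Phi$. Moreover:
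\begin{itemize}
\item[(a)] Near each point of $D\setminus T$, the metric $\omega$ is quasi-isometric to the product of a Poincar\'e cusp and a Euclidean ball.
\item[(b)] There is a constant $C$ such that $\tr_\omega\omega_0\le C_\ep e^{-C\psi_T-\ep\psi}$ for all $\ep>0$.
\end{itemize}
\end{proposition}

\begin{proof}
Existence, smoothness on $M$, and uniqueness among solutions of full mass are proved in \cite{bg}, and (a) is \cite[Theorem B]{gw}. The other estimates come from the usual approximation, which we recall.

Take a log resolution which is an isomorphism over $Y\setminus T$. Let $s_i$, with $|s_i|\le1$, define the components of the preimage of $Y\setminus M$. Then $e^{\Phi_0}=\prod|s_i|^{2c_i}dV$ with $c_i\ge-1$, and $c_i>0$ only for exceptional components. Choose a positive combination $\psi'$ of the exceptional $\log|s_i|^2$ such that $\omega'=\omega_0+dd^c\psi'$ extends to a K\"ahler form. For small $\ep$ the function $\psi_\ep=\psi'+\ep\sum\log|s_i|^2$ satisfies $\omega_0+dd^c\psi_\ep\ge\omega'/2$ on $M$. For $0<t<1$ solve, by the Aubin-Yau theorem,
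$$
\omega_t^n=e^{u_t}\prod(|s_i|^2+t)^{c_i}dV,\qquad \omega_t=\omega_0+t\omega'+dd^cu_t .
$$
Jensen's inequality bounds $\int u_t\,dV$ from above, hence also $\sup u_t$. For small $\delta$ the function $\ep\psi_\ep+\sum|s_i|^{2\delta}-C_\ep$ is a subsolution, because its Monge-Amp\`ere measure is at least $c\prod|s_i|^{2\delta-2}dV$. Thus $u_t\ge\ep\psi_\ep-C_\ep$.

Put $\kappa_t=\sum_{c_i>0}c_i\log(|s_i|^2+t)$. Then $dd^c\kappa_t\ge-C\omega'$ and $\Ric\omega_t\ge-\omega_t-C\omega'-dd^c\kappa_t$. For a large $\Lambda$ independent of $t$ and $\ep$, the Chern-Lu inequality gives
$$
\Delta_{\omega_t}\bigl(\log\tr_{\omega_t}\omega'+\kappa_t-\Lambda(u_t-\psi_\ep)\bigr)\ge\tr_{\omega_t}\omega'-C .
$$
At a maximum point the function in brackets is at most $C_\ep$. This proves (b) for $\omega_t$. By interior estimates a subsequence converges on $M$ to a tame solution satisfying (b). It has full mass by \eqref{eq:mass}, so it is the \ke weight.
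\end{proof}

\begin{lemma}\label{le:comp}
Let $\Phi_1,\Phi_2$ be tame and smooth on $M$, with $(dd^c\Phi_1)^n\ge e^{\Phi_1}$ and $(dd^c\Phi_2)^n\le e^{\Phi_2}$. Then $\Phi_1\le\Phi_2$.
\end{lemma}

\begin{proof}
The function $(1-\delta)(\Phi_1-\Phi_2)+\delta(\Phi_0+\psi-\Phi_2)$ has a maximum on $M$. There $(1-\delta)^ne^{\Phi_1}\le e^{\Phi_2}$, so the maximum is at most $C\delta$. Let $\delta\to0$.
\end{proof}

We will often use the function $\ell=\Phi_0+\psi-\Phi-C$. For a suitable $C$ it satisfies
\begin{equation}\label{eq:ell}
\ell\le\psi/2,\qquad\Delta\ell\ge-n .
\end{equation}

\begin{lemma}[Maximum principle]\label{le:max}
Let $w:M\to[-\infty,\infty)$ be continuous with $\int_Me^w<\infty$. Suppose that $\Delta w\ge c>0$ on $\{w>0\}$ in the sense of distributions. Then $w\le0$.
\end{lemma}

\begin{proof}
Let $\eta_j=\eta(\psi_T/j)$, where $\eta$ is smooth and increasing, vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. We claim that
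\begin{equation}\label{eq:cut}
j\int_M|\Delta\eta_j|\longrightarrow0 .
\end{equation}
The form $\omega_0+dd^c\psi_T$ extends to a smooth semi-positive form on a resolution, and its class differs from that of $\omega_0$ by an exceptional divisor. By \eqref{eq:mass}, $\Delta\psi_T$ is therefore integrable with integral zero. Let $\kappa$ be smooth and convex, constant on $(-\infty,-3]$, equal to the identity on $[-\frac12,\infty)$, and strictly convex on $[-2,-1]$. Apply \eqref{eq:mass} to $\beta=dd^c(j\kappa(\psi_T/j))$ to get
$$
\frac1j\int_M\kappa''(\psi_T/j)|\pt\psi_T|^2=-\int_M\kappa'(\psi_T/j)\Delta\psi_T\longrightarrow0 .
$$
Since $j\Delta\eta_j=\eta'\Delta\psi_T+\eta''|\pt\psi_T|^2/j$, the claim follows.

For $0<\delta<c/2n$ the function $u=(w+\delta\ell)_+$ is subharmonic and integrable, and $\Delta u\ge c/2$ on $\{u>0\}$. By Proposition~\ref{pr:ke}(a), near $D\cap\operatorname{supp}\eta_j$ there are cut-off functions for $D$ with uniformly bounded gradient and Laplacian. So $\eta_j$ may be used as a test function:
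$$
\frac c2\int_{\{u>0\}}\eta_j\le\int_Mu\,\Delta\eta_j .
$$
For every $N>0$ we have $u\le Nj+e^{w+\delta\ell-Nj}$. By Proposition~\ref{pr:ke}(b) and \eqref{eq:ell} we also have $|\Delta\eta_j|\le C_\delta e^{Cj-\delta\ell}$. The right hand side above is thus at most
$$
Nj\int_M|\Delta\eta_j|+C_\delta e^{(C-N)j}\int_Me^w ,
$$
which tends to zero if $N>C$. Hence $u=0$. Let $\delta\to0$.
\end{proof}

Sections of $L$ are measured with $e^{-m\Phi}$, and $\nabla$ denotes the $(1,0)$-part of the Chern connection.

\begin{lemma}\label{le:grad}
If $\sigma\in H^0(Y,L)$ and $|\sigma|\le1$ on $M$, then $|\nabla\sigma|\le C(n,m)$.
\end{lemma}

\begin{proof}
We have $\Delta|\sigma|^2=|\nabla\sigma|^2-mn|\sigma|^2$. The function $V=(1+\delta\ell)_+$ has compact support in $M$, and $\Delta V\ge-n\delta$. Hence
$$
\int V\Delta|\sigma|^2=\int(|\sigma|^2-1)\Delta V\le C\delta ,
$$
and $|\nabla\sigma|^2$ is integrable. The pair $(\nabla\sigma,\sigma)$ is a holomorphic section of the bundle of $1$-jets of $L$. This bundle is an extension of $L$ by $\Omega^1\otimes L$ with parallel second fundamental form. Since $\Ric\omega=-\omega$, its mean curvature is bounded in terms of $n$ and $m$. Consequently
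$$
w=\log(|\nabla\sigma|^2+|\sigma|^2)+|\sigma|^2
$$
satisfies $\Delta w\ge|\nabla\sigma|^2-C(n,m)$. Apply Lemma~\ref{le:max} to $w-C'(n,m)$.
\end{proof}

\section{Degenerating families of stable varieties}\label{se:deg}

Let $f:\cX\to S$ be a stable family and $s_0\in S$. We shrink $S$ around $s_0$ as needed. Embed $S\subset\C^k$, and embed $\cX\subset\PP^N\times S$ by sections $\tau_l$ of $\cL=\cK_{\cX/S}^{[m]}$. Define $\Phi_0$, $\omega_0$ and $\psi_N$ as before. Let $Z\subset\cX$ be the set where $f$ is not smooth, and put $M_s=\cX_s\setminus Z$. The \ke weights of the fibers define a weight $\Phi$ on $\cX\setminus Z$, and $\omega_\cX=dd^c\Phi$. From now on $\omega_s$, $\Delta$ and $\nabla$ refer to the fiber $M_s$.

The statements of this section are stable under base change. In the proofs we may therefore assume that $f$ is algebraic and $S$ is irreducible.

A general linear projection $\pi:\cX\to\PP^n$ is finite on the fibers. Because of the natural map $\Omega^n_{\cX/S}\to\cK_{\cX/S}$, we have on the fibers
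\begin{equation}\label{eq:jac}
\omega_0^n\le Ce^{\Phi_0},\qquad \pi^*\omega_{FS}^n=|J|^{2/m}e^{\Phi_0}.
\end{equation}
Here $J$ is a section of a power of $\cL$, measured with a smooth metric, which does not vanish identically on any component of a fiber.

\begin{lemma}\label{le:int}
There is a closed analytic set $W\subset Z$, containing no klt point of any fiber, with the following property. For each $\ep>0$ there are $\delta,C>0$ such that for all $s$
$$
\int_{M_s}|J|^{-\delta}e^{\ep\psi_W+\Phi_0}\le C .
$$
\end{lemma}

\begin{proof}
By Fatou's lemma it suffices to treat $s$ in a dense Zariski open set. We consider one irreducible component of $\cX$ at a time. By \cite[Theorem 1.1]{adk} there are projective modifications $S'$ of $S$ and $Y$ of this component with the following properties. Both are smooth, with simple normal crossings divisors $B$ and $E=\sum E_i$, and $g:(Y,E)\to(S',B)$ is a toroidal morphism. The preimage of $Z\cup\{J=0\}$ is a union of components of $E$, and $Y\setminus E$ embeds into $\cX$. In particular $g^*\Omega^1_{S'}(\log B)$ is a subbundle of $\Omega^1_Y(\log E)$.

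Let $f':\cX'\to S'$ be the induced family. We use inversion of adjunction in the following form \cite[Chapter 4]{k2}: if $\Gamma\ge0$ is $\mathbb Q$-Cartier and $(\cX'_s,\Gamma_s)$ is semi-log canonical at $x$, then so is $(\cX',\Gamma+f'^*B)$. Taking $\Gamma=0$, we see that the log discrepancies $a_i$ of the $E_i$ for $(\cX',f'^*B)$ are non-negative. Taking $\Gamma=\delta\operatorname{div}h$, we get:
\begin{itemize}
\item[$(*)$] If $a_i=0$ and the center of $E_i$ contains a klt point $x$ of a fiber, then a function $h$ which is not identically zero on the fiber near $x$ does not vanish along $E_i$.
\end{itemize}
Let $W$ be the union of the images of those $E_i$ which have $a_i=0$ and map into $Z$. By $(*)$, applied to a function vanishing on $Z$, the set $W$ contains no klt point.

Fix $y\in Y$ and algebraic local coordinates $z_i$, where $E_i=\{z_i=0\}$ for the components through $y$. Let $I$ consist of those indices with $a_i=0$ for which $E_i$ does not map into $Z$. By $(*)$, $J$ does not vanish along $E_i$ for $i\in I$. So for small $\delta$ and $c>0$ our integrand is bounded near $y$ by
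$$
C\,|\theta|^2\prod_{i\notin I,\ y\in E_i}|z_i|^{c},
$$
where $\theta$ generates the relative logarithmic canonical bundle of $g$.

A general point of $\bigcap_{i\in I}E_i$ maps to the smooth locus of $f'$. Let $x_1,\dots,x_n$ be fiber coordinates there. Since $a_i=0$ for $i\in I$, the $dx_\alpha$ together with a frame of $g^*\Omega^1_{S'}(\log B)$ form a frame of $\Omega^1_Y(\log E)$. The $dx_\alpha$ have no residues. Hence the residue map $g^*\Omega^1_{S'}(\log B)\to\C^I$ is onto. It is given by a constant matrix of multiplicities, so it is also onto at $y$.

It follows that we can take for $\theta$ a product of $n$ of the forms $dz_i/z_i$ (for $y\in E_i$) and $dz_i$ (for the other coordinates), all with $i\notin I$. The corresponding $n$ coordinates map the fibers of $g$ to a polydisc with a bounded number of sheets, and $|z|^{c-2}$ is locally integrable on $\C$. This bounds the fiber integrals near $y$. As $Y$ is proper over $S$, finitely many such neighborhoods suffice.
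\end{proof}

\begin{lemma}\label{le:pot}
For each $\ep>0$ there is a constant $C$, independent of $s$, with the following property. If $F\ge0$ is measurable on $M_s$ and $\int_{M_s}F^2e^{\ep\psi_W+\Phi_0}\le1$, then there is a continuous psh weight $\Phi'$ on $\cX_s$ with
$$
|\Phi'-\Phi_0|\le C,\qquad \Delta\Phi'\ge C^{-1}\bigl(Fe^{\ep\psi_W+\Phi_0-\Phi}\bigr)^{1/n}.
$$
\end{lemma}

\begin{proof}
Let $\mu=Fe^{\ep\psi_W+\Phi_0}$, and let $F_1$ be the density of $\pi_*\mu$ on $\PP^n$. By \eqref{eq:jac}, H\"older's inequality and Lemma~\ref{le:int}, for $p>1$ close to $1$,
$$
\int_{\PP^n}F_1^p\,\omega_{FS}^n\le C\int_{M_s}F^p|J|^{-2(p-1)/m}e^{\ep\psi_W+\Phi_0}\le C .
$$
By Ko\l odziej's theorem \cite{ko}, the Monge-Amp\`ere equation on $\PP^n$ with density proportional to $1+F_1$ has a continuous solution of uniformly bounded oscillation. Its pull-back gives $\Phi'$ with $(dd^c\Phi')^n\ge c\mu$. The arithmetic-geometric mean inequality, which is valid for bounded psh functions \cite{di}, gives the bound for $\Delta\Phi'$.
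\end{proof}

\begin{proposition}\label{pr:unif}\strut
\begin{itemize}
\item[(a)] We have $\Phi_0+\ep\psi_W-C_\ep\le\Phi\le\Phi_0+C$ for all $\ep>0$.
\item[(b)] On compact subsets of $\cX\setminus W$ we have $\omega_s\ge c\,\omega_0|_{M_s}$ with $c>0$.
\item[(c)] The weight $\Phi$ and all its fiber derivatives are continuous on $\cX\setminus Z$.
\end{itemize}
\end{proposition}

\begin{proof}
The upper bound in (a) follows from \eqref{eq:jac} and Lemma~\ref{le:comp}. For the lower bound take $\Phi'$ from Lemma~\ref{le:pot} with constant $F$, and put
$$
w=(1-\ep)\Phi'+\ep(\Phi_0+\psi_W)-\Phi-\Lambda .
$$
Then $\Delta w\ge c\,e^{(w+\Lambda)/n}-n$, and $e^w$ is integrable by Lemma~\ref{le:int}. For large $\Lambda$, independent of $s$, Lemma~\ref{le:max} gives $w\le0$.

Let $\sigma_i$ generate $\cI_W\otimes\cL$. By (a) the sections $\sigma_i\tau_l$ of $\cL^2$ have bounded norm, and by Lemma~\ref{le:grad} they have bounded gradient. Near a point where $\sigma_i\tau_0\ne0$, their quotients $\tau_l/\tau_0$ therefore have bounded gradient. This is (b).

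By (a), (b) and the equation $\omega_s^n=e^\Phi$, the metrics $\omega_s$ are uniformly equivalent to $\omega_0$ on compact subsets of $\cX\setminus Z$. Interior estimates then bound all fiber derivatives of $\Phi$. For $s_j\to s$, any limit of the $\Phi|_{M_{s_j}}$ is a tame solution on $M_s$. It equals $\Phi|_{M_s}$ by Lemma~\ref{le:comp}.
\end{proof}

\section{Positivity of $K_{\cX/S}$}\label{se:pos}

\begin{proof}[Proof of the Main Theorem, part {\rm(i)}]
Suppose first that the base is a smooth projective curve $R$. For a sufficiently large finite set $P\subset R$, the pair $(\cX,f^{-1}(P))$ is semi-log canonical with ample log canonical class. Section~\ref{se:ke} applies to its normalization. Let $\Omega=dd^c\Theta$ be the resulting \ke metric \emph{of the total space}. Let $\omega_P$ be the Poincar\'e metric of $R\setminus P$, with $\Ric\omega_P=-\omega_P$, and let $\Psi$ be the weight on $\cK_{\cX/R}$ defined by $e^\Theta=e^\Psi\wedge f^*\omega_P$. Then $dd^c\Psi=\Omega-f^*\omega_P$, and $\Psi$ is tame on the fibers over $R\setminus P$.

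We follow Yau's Schwarz lemma \cite{y}. The function $w=\log\tr_\Omega f^*\omega_P$ satisfies $\Delta_\Omega w\ge e^w-1$. Moreover $\int e^w\Omega^{n+1}=\int\Omega^n\wedge f^*\omega_P$ is finite, by \eqref{eq:mass} on the fibers. Lemma~\ref{le:max}, applied to $w-\ep$, gives $w\le0$.

This has two consequences. First, $\Psi$ is psh off $Z\cup f^{-1}(P)$. If $t$ is a coordinate centered at a point of $P$, then $\Psi\le\Phi_0+C+2\log|\log|t||$, so $\Psi$ extends as a psh weight to $\cX\setminus Z$. Second, on the fibers over $R\setminus P$ we have $(dd^c\Psi)^n=e^{\Psi+w}\le e^\Psi$. Thus $\Psi\ge\Phi$ by Lemma~\ref{le:comp}.

By \eqref{eq:mass}, the integrals of $e^\Theta$ and $e^\Phi\wedge f^*\omega_P$ are intersection numbers. Their difference is
$$
\int_\cX(e^\Psi-e^\Phi)\wedge f^*\omega_P=\frac{(2\pi)^{n+1}}{(n+1)!}\,\bigl(\cK_{\cX/R}\bigr)^{n+1},
$$
which does not depend on $P$. Now let $P$ increase to a dense subset of $R$. The density of $\omega_P$ tends uniformly to infinity: otherwise the theorems of Montel and Hurwitz would produce a non-constant holomorphic disc omitting a dense set. Since $e^\Psi-e^\Phi\ge e^\Phi(\Psi-\Phi)\ge0$, we get $\Psi\to\Phi$ in $L^1_{\rm loc}(\cX\setminus Z)$. Hence the continuous weight $\Phi$ is psh on $\cX\setminus Z$.

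Next let $f$ be any algebraic stable family. After a finite base change, its restriction to an algebraic curve extends to a stable family over a projective curve, because the moduli space is proper \cite[Chapter 8]{k2}. So $\Phi$ is psh over every algebraic curve in $S$. In \'etale coordinates on $S_{\rm reg}$, completed by fiber coordinates, every complex line lies over such a curve. Therefore $\Phi$ is psh on $\cX\setminus Z$ over $S_{\rm reg}$.

A holomorphic stable family over an irreducible germ is induced by a map with Zariski dense image in the base of an algebraic family. So in all cases $\Phi$ is psh off a nowhere dense analytic set. It is bounded from above, and hence extends to the normalization of $\cX$.
\end{proof}

\section{The elliptic equation on singular fibers}\label{se:ell}

We work over $S_{\rm reg}$ in local coordinates $(z,s)$ on $\cX\setminus Z$. Greek indices refer to $z$, and the indices $i,k$ to all coordinates. With $g_{\alpha\bar\beta}=\Phi_{\alpha\bar\beta}$ the \ke equation reads $\log\det g=\Phi$. Let $G=(G_{i\bar k})$ be the absolutely continuous part of $\omega_\cX$. By part (i) of the Main Theorem, $\omega_\cX\ge G\ge0$.

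\begin{proposition}\label{pr:reg}
For almost every $s$, the derivatives $\Phi_i$ and the coefficients $G_{i\bar k}$ are smooth along $M_s$, with $G_{i\bar\beta}=\pt_{\bar\beta}\Phi_i$ and
\begin{align}
\Delta\Phi_i&=\Phi_i,\label{eq:d1}\\
\Delta G_{i\bar k}&=G_{i\bar k}+g^{\bar\beta\gamma}g^{\bar\delta\alpha}\,\pt_\alpha G_{i\bar\beta}\,\pt_{\bar\delta}G_{\gamma\bar k}.\label{eq:d2}
\end{align}
\end{proposition}

\begin{proof}
These are the first two derivatives of the \ke equation, and only the base directions need a justification. We work on a product $U\times S'$.

The bounded psh function $\Phi$ lies in $W^{1,2}_{\rm loc}$, so its difference quotients in $s$ are locally bounded in $L^2$. On each fiber a difference quotient solves a homogeneous linear elliptic equation. By Proposition~\ref{pr:unif}(c) the ellipticity and all derivatives of the coefficients are uniformly controlled. After shrinking $U$ and $S'$, the difference quotients are therefore bounded in $L^2(S',H^r(U))$ for every $r$. Thus $\Phi\in W^{1,2}(S',H^r(U))$, and the chain rule gives \eqref{eq:d1}.

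The cofactor matrix $c^{\bar\beta\alpha}=e^\Phi g^{\bar\beta\alpha}$ is divergence free, so \eqref{eq:d1} can be written as $\pt_\alpha\pt_{\bar\beta}(c^{\bar\beta\alpha}\Phi_i)=e^\Phi\Phi_i$. The coefficients are continuous and in $W^{1,2}$, the function $\Phi_i$ is in $L^2$, and $\mu=\Phi_{i\bar k}$ is a measure because $\Phi$ is psh. Mollifying the coefficients shows that the Leibniz rule applies:
$$
\pt_\alpha\pt_{\bar\beta}\bigl(c^{\bar\beta\alpha}\mu+\pt_{\bar k}c^{\bar\beta\alpha}\,\Phi_i\bigr)=e^\Phi(\mu+\Phi_i\Phi_{\bar k}).
$$
Disintegrate $\mu=\mu_s\,dV(s)+\mu'$, where $\mu'$ lives over a null set of $S'$. Test the equation against products of a function of $s$ with the members of a countable dense set of test functions of $z$. We find that for almost every $s$ the measure $\mu_s$ satisfies the same equation on $U$. This is an elliptic equation with smooth data. So $\mu_s$ is a smooth function, it equals $G_{i\bar k}(\cdot,s)$, and it satisfies \eqref{eq:d2}.
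\end{proof}

We call such parameters $s$ \emph{good}. Let $s$ be good, and let $\xi=\pt_t$ be a non-zero vector in $T_sS$. Its horizontal lift, Kodaira-Spencer form and geodesic curvature are
$$
v=\pt_t+a^\alpha\pt_\alpha,\quad a^\alpha=-g^{\bar\beta\alpha}G_{t\bar\beta},\qquad A=\db v,\qquad \varphi=G(v,\bar v)\ge0 .
$$
They are smooth on $M_s$. The first identity below is Schumacher's equation \cite{s1}.

\begin{lemma}\label{le:ell}
On $M_s$ we have
\begin{equation}\label{eq:ell2}
(1-\Delta)\varphi=|A|^2,\qquad v(\Phi)=-\pt_\alpha a^\alpha .
\end{equation}
If $\varphi>0$ and $h_1,\dots,h_r$ are local holomorphic functions on $\cX$, then
\begin{equation}\label{eq:cl}
\Delta\log\sum_j\bigl(|\nabla h_j|^2+|v(h_j)|^2/\varphi\bigr)\ge-1 .
\end{equation}
\end{lemma}

\begin{proof}
Choose normal coordinates for $g$ at a given point. After adding a holomorphic vertical vector field to $\pt_t$, which preserves \eqref{eq:d2}, we have $G_{t\bar\beta}=\pt_\alpha G_{t\bar\beta}=0$ at the point. Then $\Delta G_{t\bar t}=\varphi$ and $\Delta(g^{\bar\beta\alpha}G_{t\bar\beta}G_{\alpha\bar t})=|A|^2$ there. This gives the first identity. The second follows from $\pt_\alpha a^\alpha+a^\alpha\Phi_\alpha=-\Delta\Phi_t$ and \eqref{eq:d1}.

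If $\varphi>0$, then $G$ is a hermitian metric on the holomorphic vector bundle over $M_s$ spanned by $\pt_t$ and the $\pt_\alpha$. Let $K$ be its mean curvature. Extend $g^{-1}$ by zeros in the $t$-direction. By \eqref{eq:d2},
$$
K_{i\bar k}+G_{i\bar k}=g^{\bar\delta\alpha}\,(G^{\bar qp}-g^{\bar qp})\,\pt_\alpha G_{i\bar q}\,\pt_{\bar\delta}G_{p\bar k}.
$$
This is semi-positive, since $G^{-1}\ge g^{-1}$. The $dh_j$ are holomorphic sections of the dual bundle, and the sum in \eqref{eq:cl} is $\sum|dh_j|_G^2$. So \eqref{eq:cl} is the Bochner inequality.
\end{proof}

We also need the $L^2$-estimate for $\db$ \cite{de}. Let $M'$ be $M_s$, or its intersection with a ball. It carries a complete K\"ahler metric. Sections of $\cL$ are $(n,0)$-forms with values in a line bundle of curvature $(m-1)\omega_s$. Hence, for $m\ge2$, every square integrable $\db$-closed $\cL$-valued $(0,1)$-form $\eta$ on $M'$ can be written as
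\begin{equation}\label{eq:hor}
\eta=\db r\qquad\text{with}\qquad\int_{M'}|r|^2\le\int_{M'}|\eta|^2 .
\end{equation}

\section{Strict positivity of $K_{\cX/S}$}\label{se:strict}

In this section $X=\cX_{s_0}$ is normal and $f$ is effectively parameterized at $s_0$. The nearby fibers are then normal too. Let $\chi$ be a K\"ahler form on $\PP^N\times\C^k$. Integrals and infima over a subset of $\cX$ are taken over its intersection with $M_s$. Constants do not depend on $\xi$ or on the good parameter $s$, provided $s$ is close enough to $s_0$.

\begin{lemma}\label{le:har}
For every compact set $K\subset\cX\setminus Z$,
$$
\int_K\bigl(\varphi+|A|^2+|v|_\chi^2\bigr)\le C\inf_K\varphi .
$$
In particular $\varphi>0$ on $M_s$.
\end{lemma}

\begin{proof}
The manifold $M_{s_0}$ is connected, and $\varphi$ is a non-negative supersolution of $1-\Delta$. By Proposition~\ref{pr:unif}(c) and the weak Harnack inequality, $\int_{K'}\varphi\le C\inf_K\varphi$ for any compact $K'$ with $K\subset K'\subset\cX\setminus Z$. Testing \eqref{eq:ell2} with a cut-off function gives the same bound for $\int_{K'}|A|^2$. It remains to show that each $p\in M_{s_0}$ has a neighborhood $U$ with $\int_U|v|^2_\chi\le C\int_{K'}|A|^2$ for some $K'$.

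Let $\cT$ be the reflexive sheaf on $X$ of derivations $\cO_\cX\to\cO_X$. A global section of $\cT$ projects to a vector in the kernel of the Kodaira-Spencer map, so it is a vector field on $X$. Stable varieties have finite automorphism groups. Therefore
\begin{equation}\label{eq:h0}
H^0(X,\cT)=0 .
\end{equation}
If $n\ge2$, then $H^1(X,\cT(-d))=0$ for large $d$ by the Enriques-Severi-Zariski lemma. A general hypersurface section of degree $d$ through $p$ is again normal, and the restriction of $\cT$ to it is reflexive and has no sections. By induction we find a smooth compact complete intersection curve $\Gamma\subset M_{s_0}$ through $p$ with $H^0(\Gamma,\cT|_\Gamma)=0$.

Consider the curves $\Gamma'\subset M_s$ cut out by equations close to those of $\Gamma$. We claim that
$$
\int_{\Gamma'}|v|_\chi^2\,\chi\le C\int_{\Gamma'}|\db v|_\chi^2\,\chi .
$$
Otherwise there are curves $\Gamma_j\to\Gamma$ and sections of $T(\PP^N\times\C^k)|_{\Gamma_j}$, tangent to $\cX$ and of $L^2$-norm one, whose $\db$ tends to zero in $L^2$. By the elliptic estimate and Rellich's lemma a subsequence converges to a non-zero holomorphic section of $\cT|_\Gamma$. This is a contradiction.

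Now average the inequality over the equations of $\Gamma'$ with a smooth cut-off function. The incidence variety maps submersively to $M_s$. So the averaged measure has bounded density, is supported in a fixed compact subset of $\cX\setminus Z$, and has density bounded from below near $p$. This proves the estimate. The last assertion follows from $|v|_\chi\ge c|\xi|$.
\end{proof}

\begin{proof}[Proof of the Main Theorem, part {\rm(ii)}]
Let $p\in X$ be a klt point, so that $p\notin W$. Let $h=(h_j)$ be affine coordinates on $\PP^N\times\C^k$ centered at $p$, and $U_r=\cX\cap\{|h|<r\}$. We scale $h$ so that $\overline U_1$ is disjoint from $W$ and $\cL$ is trivial near it. By Proposition~\ref{pr:unif}, the quantities $|\Phi-\Phi_0|$ and $\Delta|h|^2=\sum|\nabla h_j|^2$ are bounded on $U_1$. Lemma~\ref{le:pot}, read in the trivialization, now provides barriers:
\begin{itemize}
\item[(B)] For every measurable $F\ge0$ on $U_1\cap M_s$ there is a continuous function $\rho$ with $\Delta\rho\ge F$ and $-C\|F\|_{L^{2n}}\le\rho\le0$.
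\end{itemize}

\emph{Step 1: a lower bound for $\varphi$.} The volume of $M_s$ is constant. By Proposition~\ref{pr:unif}(c) we can therefore make the volume of $M_s\setminus K$ uniformly small by choosing a large compact set $K\subset\cX\setminus Z$. By (B) we can choose $K$ so that there is a subharmonic $\rho$ with $-\frac14\le\rho\le0$ and $\Delta\rho\ge\Delta|h|^2+2$ off $K$. For $0<\delta<1/n$ and $\ell$ as in \eqref{eq:ell}, put
$$
V=\bigl(\rho+\tfrac34-|h|^2+\delta\ell\bigr)_+ .
$$
This function has compact support in $U_1\cap M_s$, and $V\le1$. As a measure, $(1-\Delta)V$ is at most $C$ times the characteristic function of $K$. As $\delta\to0$, the limit of $V$ is at least $\frac14$ on $U_{1/2}$.

Let $\lambda=\inf_K\varphi>0$. A positive maximum of $\lambda V-\varphi$ would be attained outside $K$, where $\Delta(\lambda V-\varphi)\ge\lambda V-\varphi$. So $\varphi\ge\lambda V$. Moreover, by \eqref{eq:ell2} and Lemma~\ref{le:har},
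$$
\int V|A|^2=\int\varphi\,(1-\Delta)V\le C\int_K\varphi\le C\lambda .
$$
Thus
\begin{equation}\label{eq:st1}
\inf_{U_{1/2}}\varphi\ge\lambda/4,\qquad\int_{U_{1/2}}|A|^2\le C\lambda .
\end{equation}

\emph{Step 2: an integral bound for $v$.} We have $\db(v(h_j))=A\cdot\nabla h_j$. By \eqref{eq:hor} and \eqref{eq:st1} we can write $v(h_j)=h_j'+r_j$ on $U_{1/2}\cap M_s$, with $h_j'$ holomorphic and $\int|r_j|^2\le C\lambda$. By normality $h_j'$ extends to $U_{1/2}\cap\cX_s$.

Choose $n-1$ linear functions of $h$ whose common zero set meets $Z\cap X$, near $p$, at most in $p$. Fix a small $r_0<\frac12$. The level sets of these functions in $\cX_s\cap\overline U_{r_0}$ which pass close to $p$ have positive dimension, and their boundaries lie in a fixed compact set $K_1\subset U_{1/2}\setminus Z$. By the maximum principle on these level sets there is an $r\in(0,r_0)$ with $\sup_{U_r}|h_j'|\le\sup_{K_1}|h_j'|$. On a neighborhood of $K_1$ the square integral of $h_j'$ is at most $C\lambda$, by Lemma~\ref{le:har} applied to a compact set containing this neighborhood and $K$. Hence $\sup_{K_1}|h_j'|^2\le C\lambda$, and $\int_{U_r}|v(h_j)|^2\le C\lambda$.

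Together with \eqref{eq:st1} and \eqref{eq:cl}, this shows that
$$
w=\log\sum_j\bigl(|\nabla h_j|^2+|v(h_j)|^2/\varphi\bigr)
$$
satisfies $\int_{U_r}e^w\le C$ and $\Delta w\ge-1$.

\emph{Step 3: a pointwise bound.} Let $\zeta=r^2-|h|^2$, so that $\Delta\log\zeta\ge-C_1\zeta^{-2}$ on $U_r$. By Step 2 and (B) there is a function $\rho'$ with $-C\le\rho'\le0$ and $\Delta\rho'\ge2+4nC_1e^{w/2n}$ on $U_r$. Put
$$
u=w+4n\log\zeta+\rho'
$$
on $U_r\cap M_s$, and $u=-\infty$ on the rest of $M_s$. Where $u>0$ we have $\zeta^{-2}\le e^{w/2n}$, and hence $\Delta u\ge1$. Lemma~\ref{le:max} gives $u\le0$. So $w\le C$ on $U_{r/2}$.

Since $\xi$ was arbitrary, this means that $G\ge c\,dd^c|h|^2$ almost everywhere near $p$. Thus $\Phi-c|h|^2$ is psh off a nowhere dense analytic set. It is bounded from above, so it is psh on the normalization.
\end{proof}

\section{The Weil-Petersson form for stable varieties}\label{se:wp}

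Now $X=\cX_{s_0}$ is an arbitrary stable variety, and $f$ is effectively parameterized at $s_0$. For good $s$ put $\|\xi\|_{WP}^2=\int_{M_s}|A|^2$. Test \eqref{eq:ell2} with $(1+\delta\ell)_+$ and let $\delta\to0$. This gives $\int_{M_s}\varphi\ge\|\xi\|^2_{WP}$. By mollification and Fatou's lemma, the Bedford-Taylor product $\omega_\cX^{n+1}$ dominates $G^{n+1}$, whose fiber integral has the value $\int_{M_s}\varphi$ on $\xi$. For Theorem~\ref{th:wp} it is therefore enough to prove
\begin{equation}\label{eq:goal}
\|\xi\|_{WP}\ge c\,|\xi|\qquad\text{for almost all $s$ near $s_0$}.
\end{equation}

Let $\sigma_i$ generate $\cI_W\otimes\cL$, where $\cI_W$ is the reduced ideal. Let $\Sigma$ be the finite set of sections $\sigma_i\tau_l$ of $\cL^2$, and put $q=2m$. We may assume that $f_*\cL^2$ is free and commutes with base change. Write $\sigma\in\Sigma$ locally as $h\,(dz)^q$, and put
$$
\Lie_v\sigma=\bigl(v(h)+q\,h\,\pt_\alpha a^\alpha\bigr)(dz)^q .
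$$
This Lie derivative makes sense for any lift $v$ along a fiber and does not involve a metric. For the horizontal lift, \eqref{eq:ell2} shows that it is the covariant derivative $(v(h)-qh\,v(\Phi))(dz)^q$. Since $v$ is $G$-orthogonal to the fiber,
\begin{equation}\label{eq:dlie}
\db\Lie_v\sigma=A\cdot\nabla\sigma .
\end{equation}

\begin{lemma}\label{le:lie}
For almost every $s$, all $\xi\in T_sS$ and all $\sigma\in\Sigma$, there is a section $\sigma'\in H^0(\cX_s,\cL^2)$ with
$$
\int_{M_s}|\Lie_v\sigma-\sigma'|^2\le C\|\xi\|^2_{WP}.
$$
\end{lemma}

\begin{proof}
We first show that $\Lie_v\sigma$ is square integrable on almost every fiber. By Proposition~\ref{pr:unif}(a) we may scale $\sigma$ so that $|\sigma|\le e^{c\psi_W}$ with $c>0$. Then $\wt\Phi=q\Phi+|\sigma|$ is psh, and the absolutely continuous part of $dd^c\wt\Phi$ has a value at least $|\Lie_v\sigma|^2/4|\sigma|$ on $(v,\bar v)$.

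We work on a resolution of $\cX$, over a relatively compact subset of $S_{\rm reg}$ with K\"ahler form $\omega_S$. On $\{\psi_W>-j\}$ the local potentials $\Phi$ and $\wt\Phi$ are bounded by $Cj$. The Chern-Levine-Nirenberg inequality, applied to their truncations, bounds the mass of $dd^c\wt\Phi\wedge\omega_\cX^n\wedge f^*\omega_S^{\dim S-1}$ on this set by $Cj^{n+1}$. For the lift $v$ of a coordinate vector field it follows that
$$
\int_{\{-j<\psi_W\le1-j\}}|\Lie_v\sigma|^2\,\omega_s^n\wedge f^*\omega_S^{\dim S}\le Cj^{n+1}e^{-cj}.
$$
Summation over $j$ and Fubini's theorem prove the assertion.

Fix such an $s$, and assume $\|\xi\|_{WP}<\infty$. By Lemma~\ref{le:grad}, $|\nabla\sigma|$ is uniformly bounded. By \eqref{eq:dlie} and \eqref{eq:hor} there is a holomorphic section $\sigma'$ on $M_s$ which satisfies the stated inequality, and it is square integrable. At a double crossing point of $\cX_s$ the measure $e^{\Phi_0}$ has a non-integrable pole along the double locus, and $\Phi\le\Phi_0+C$. So $\sigma'$ extends to both branches and vanishes on their intersection. It thus extends to $\cX_s$ outside codimension two, and everywhere by Serre's condition $S_2$.
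\end{proof}

\begin{lemma}\label{le:alg}
Let $v$ be a holomorphic lift of $\xi\in T_{s_0}S$ along $M_{s_0}$. If $\Lie_v\sigma$ extends to a section of $\cL^2|_X$ for every $\sigma\in\Sigma$, then $v=0$.
\end{lemma}

\begin{proof}
By the Leibniz rule,
\begin{equation}\label{eq:leib}
v(\tau_l/\tau_0)\,\sigma_i\tau_0=\Lie_v(\sigma_i\tau_l)-(\tau_l/\tau_0)\Lie_v(\sigma_i\tau_0),
\end{equation}
and similarly with other denominators. Hence
\begin{equation}\label{eq:ideal}
\cI_W\cdot v(\cO_\cX)\subset\cO_X,\qquad\Lie_v(\cI_W\cL^2)\subset\cL^2|_X .
\end{equation}
We show that $v(\cO_\cX)\subset\cO_X$. By $S_2$ it is enough to do this at the double crossing points of $X$. Then $v=0$ by \eqref{eq:h0}, whose proof does not use normality.

Near a double crossing point, $\cX$ is given by $xy=t(u,s)$ with $u\in\C^{n-1}$ and $t(u,s_0)=0$. The branches of $X$ are $X_1=\{y=0\}$ and $X_2=\{x=0\}$. We have $x,y\in\cI_W$, and $e=(\frac{dx}x\wedge du)^q$ generates $\cL^2$.

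For $h\in\cO_\cX$ the function $x\,v(h)$ is holomorphic on $X$ and vanishes on $X_2$. So $v(h)$ is holomorphic on $X_1$, and likewise on $X_2$. On $X_1$ the equation of $\cX$ gives $x\,v(y)=\xi(t)$, and the right hand side depends only on $u$. It follows that $\xi(t)=0$ and that $v(y)=0$ on $X_1$. In the same way $v(x)=0$ on $X_2$. Write $v=\xi+a\pt_x+b_1\cdot\pt_u$ on $X_1$. There
$$
\Lie_ve=q\,(\pt_xa-a/x+\operatorname{div}_ub_1)\,e .
$$
So $\Lie_v(xe)$ has the value $(1-q)a\,e$ at $x=0$ on $X_1$, while it vanishes on $X_2$. By \eqref{eq:ideal}, $a$ vanishes at $x=0$. Thus $v(x)$, and similarly $v(y)$, lies in $\cO_X$. Moreover $\Lie_ve/e$ is holomorphic on $X_1$ and equals $q\operatorname{div}_ub_1$ at $x=0$. The same holds on $X_2$ with the corresponding $b_2$. It remains to show that the jump $\vartheta=(b_1-b_2)\cdot\pt_u$ vanishes on the double locus.

Let $\wt D$ be the normalization of the conductor in the normalization of $X$. It has an involution over $X$ which interchanges the branches. The pair $(\wt D,\Diff)$ is log canonical with effective boundary, and the residue identifies the pull-back of $\cL^2$ with $q(K_{\wt D}+\Diff)$ \cite[Chapters 4, 5]{k1}. The jump $\vartheta$ is a vector field on a dense open subset of $\wt D$.

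Let $h\in\cO_\cX$, and let $e'$ be a generator of $\cL^2$, near any point of the double locus. Let $\gamma$ be the residue of $e'$. The functions $v(h)$ and $\Lie_ve'/e'$ are holomorphic on the normalization of $X$ outside codimension two, hence everywhere. Restrict them to $\wt D$ and subtract their images under the involution. This shows that $\vartheta(h)$ and $\Lie_\vartheta\gamma/\gamma$ are holomorphic on $\wt D$.

Consider a general point of a prime divisor of $\wt D$, with coefficient $d\ge0$ in $\Diff$. Since $\wt D$ is finite over $X$, there are coordinates $(z,u')$ in which the divisor is $\{z=0\}$, and such that $u'$ and a power of $z$ come from $\cO_\cX$. Then $\vartheta(u')$ is holomorphic and $\vartheta(z)$ is meromorphic. The form $\gamma$ is a unit times $z^{-qd}(dz\wedge du')^q$. Suppose that $\vartheta(z)$ has order $\nu\le0$ in $z$. The coefficient of $z^{\nu-1}$ in $\Lie_\vartheta\gamma/\gamma$ is then $q(\nu-d)$ times the leading coefficient of $\vartheta(z)$. This forces $\nu=d=0$.

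So $\vartheta$ is a holomorphic vector field on $\wt D$ which is tangent to $\Diff$. A log canonical pair with ample log canonical class has a finite automorphism group \cite[Chapter 8]{k2}. Hence $\vartheta=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:wp}]
Suppose that \eqref{eq:goal} fails. Then there are parameters $s_j\to s_0$ to which Lemma~\ref{le:lie} applies, and vectors $\xi_j\in T_{s_j}S$ with $\|\xi_j\|_{WP}/|\xi_j|\to0$. Let $\sigma_j'$, for $\sigma\in\Sigma$, be the sections given by the lemma. Measure them in a trivialization of $f_*\cL^2$, and rescale everything so that
$$
|\xi_j|+\sum_{\sigma\in\Sigma}\|\sigma_j'\|=1 .
$$
Then $\|\xi_j\|_{WP}\to0$. After passing to a subsequence, $\xi_j\to\xi\in T_{s_0}S$ and $\sigma_j'\to\sigma'\in H^0(X,\cL^2)$, and these limits are not all zero.

In product charts of $\cX\setminus Z$ we have $\Lie_{v_j}\sigma\to\sigma'$ in $L^2_{\rm loc}$. By \eqref{eq:leib} the horizontal lifts $v_j$ converge in $L^2_{\rm loc}$ to a holomorphic lift $v$ of $\xi$ along $M_{s_0}$. Passing to the limit in the sense of distributions gives $\Lie_v\sigma=\sigma'$. By Lemma~\ref{le:alg}, $v=0$. Hence $\xi=0$ and all $\sigma'=0$, a contradiction.

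Finally, the \'etale charts of the reduced moduli stack carry effectively parameterized stable families, so the inequality holds on each of them. On these charts $\omega^{WP}$ is closed and has locally finite mass. Indeed, after an alteration of the base an algebraic stable family extends over a projective base, and the non-pluripolar product on a resolution of its total space is a closed positive current \cite[Proposition 1.6, Theorem 1.8]{begz}.
\end{proof}

\section{Examples and further applications}\label{se:ex}

The first two subsections complete the proof of the Main Theorem.

\subsection{Normality is needed}
Fix two curves $C_1,C_2$ of genus at least two and a point $o\in C_1$. Glue $o$ to a variable point $s\in C_2$. This gives an effectively parameterized family of stable curves over $S=C_2$. On $(C_1\setminus\{o\})\times S$ the current $\omega_\cX$ is the pull-back of the Poincar\'e metric of $C_1\setminus\{o\}$. It is degenerate at all these smooth points.

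\subsection{The restriction to klt points is needed}
Let $F=x_0^2F_3+x_0F_4+F_5$, where the $F_d$ are general forms of degree $d$ in $x_1,x_2,x_3$. The quintic surface $\{F=0\}$ is normal and stable. Its only singular point is the simple elliptic point $o=[1:0:0:0]$.

The forms $F'=x_0F_4'+F_5'$ fill a space of dimension $36$, while the Jacobian ideal of $F$ has dimension at most $16$ in degree five. Choose $F'$ outside this ideal. The surfaces $F+sF'=0$ are canonically embedded, so they form a family which is effectively parameterized at $s=0$. By finite determinacy, near $o$ this family is the product of a disc and the cone $\{F_3=0\}$.

The punctured cone is the complement of the zero section in a negative line bundle over an elliptic curve. Let $y=-\log\|\cdot\|^2$ for a bundle metric with translation invariant curvature, and trivialize the canonical bundle by the residue form. For a suitable $c_0$ and all $a$, the functions $\Psi_a=c_0-3\log(y+a)$ solve the \ke equation.

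Fix a large $a$. On $\{y>a\}$ the maximum principle, applied to $\Phi-\ep y-\Psi_{-a}$, gives $\Phi\le\Psi_{-a}$. Choose $a'$ so that $\Psi_{a'}\le\Phi$ on $\{y=a\}$ for all small $s$. The maximum principle for $\Psi_{a'}-\ep y-\Phi$ gives $\Phi\ge\Psi_{a'}$. In both cases the term $\ep y$ controls the end $y\to\infty$, because $\Phi$ is tame. Hence $\Phi(z,s)-\Psi_0(z)\to0$ as $z\to o$, uniformly in $s$. If $\Phi-c|s|^2$ were psh near $o$ for some $c>0$, then in the limit $-c|s|^2$ would be subharmonic. So $\omega_\cX$ is not strictly positive at $o$.

\subsection{Families of general type}
We prove the Application. Over a dense Zariski open subset of the base, the relative canonical model \cite{bchm} is a stable family whose fibers are the canonical models of the given fibers. These are klt. The two relative \ke currents agree where the map to the model is an isomorphism.

If the variation is maximal, then the map to the moduli stack is generically immersive, and the Main Theorem applies. Otherwise a general point of the base lies on a curve over which the model is locally trivial. In such a trivialization the continuous weight $\Phi$ does not depend on the parameter. Hence $\omega_\cX$ is not strictly positive on any open set.

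\subsection{The \wp distance}
Let $S$ be compact, let the stable family be effectively parameterized everywhere, and assume that the set $S^\circ\subset S_{\rm reg}$ of parameters with smooth fibers is dense. By Theorem~\ref{th:wp}, the \wp distance on $S^\circ$ dominates the distance of a hermitian metric on $S$. The identity of $S^\circ$ therefore extends to a Lipschitz map from the \wp completion to $S$. In particular, sequences with different stable limits stay a positive distance apart. Song, Sturm and Wang \cite{ssw1} expect the completion to be homeomorphic to $S$. That would also require upper bounds for the distance, which we do not prove here.

\end{document}
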